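\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-bridge knots have only the known cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Chirally Cosmetic Surgery Conjecture for all two-bridge knots. This determines every pair of Dehn surgeries on such a knot that give homeomorphic manifolds, whatever the orientations. We also show that, unless the knot is a double twist knot, the oriented surgered manifold determines both the knot and the slope among all surgeries on two-bridge knots. The proof uses the symmetries of two-bridge knots, the flat geometry of a punctured torus, and $(1,1)$-splittings of knots in lens spaces.
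\end{abstract}

\maketitle

\section{Introduction}

Two Dehn surgeries on a knot along distinct slopes are \emph{cosmetic} if the resulting manifolds are homeomorphic. They are \emph{purely} or \emph{chirally} cosmetic according as the homeomorphism preserves or reverses orientation. Ichihara, Jong, Mattman and Saito \cite{IJMS} proved that two-bridge knots have no purely cosmetic surgeries. This was extended to all knots with nontrivial Alexander polynomial in \cite{DLME}, and a proof for all nontrivial knots is given in the preprint \cite{OA}.

Chirally cosmetic surgeries do occur. The Chirally Cosmetic Surgery Conjecture \cite{IIS2, Ito} says that they all belong to the two families below. We prove it for two-bridge knots, and so remove the condition on orientations from the theorem of \cite{IJMS}. Write $K(r)$ for the result of $r$-surgery on $K$.

\begin{theorem}\label{ThmCosmetic}
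Let $K$ be a two-bridge knot and let $r\neq r'$ be rational numbers. Then $K(r)$ and $K(r')$ are homeomorphic if and only if
\begin{enumerate}
\item[(A)] $K$ is amphichiral and $r'=-r$, or
\item[(B)] $K$ is the $(2,k)$-torus knot and $\{r,r'\}=\bigl\{\frac{2k^2j}{kj+1},\frac{2k^2j}{kj-1}\bigr\}$ for an odd integer $j$.
\end{enumerate}
\end{theorem}

Among two-bridge knots, this was known for torus knots \cite{Rong, IIS1}, for knots of genus one \cite{IIS1}, and for positive knots \cite{Ito}. It was also checked by computer up to 15 crossings \cite{FPS}.

We deduce Theorem~\ref{ThmCosmetic} from a statement that allows two different knots. A two-bridge knot of genus $g$ has a continued fraction
\[ 2n_1-1/(2n_2-1/(\cdots-1/2n_{2g})) \]
with nonzero integers $n_i$, unique up to reversing their order \cite[Chapter 12]{BZ}. We denote the knot by $K[n_1,\dots,n_{2g}]$, with the convention that $K[1,\dots,1]$ is the positive torus knot. Call the pair $(K,r)$ \emph{special} if, for some $\eps=\pm1$,
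\[ K=K[\eps,\dots,\eps,n] \quad\text{and}\quad \eps r\in\{4g\}\cup\{4g\pm 1/j \mid j=1,2,\dots\}. \]
The symbol $\cong$ stands for an orientation-preserving homeomorphism.

\begin{theorem}\label{ThmRigid}
Let $K$ be a two-bridge knot of genus at least two. Suppose that $K(r)$ is hyperbolic and that $(K,r)$ is not special. If $K(r)\cong K'(r')$ for a two-bridge knot $K'$, then $K'=K$ and $r'=r$.
\end{theorem}

A \emph{double twist knot} is a two-bridge knot having a Conway form with two terms. This class contains the two-bridge knots of genus one and the knots $K[\eps,\dots,\eps,n]$. Every surgery on any other two-bridge knot is hyperbolic, by \cite{BW} and geometrization. Hence we obtain the following.

\begin{corollary}
Let $K$ and $K'$ be two-bridge knots, where $K$ is not a double twist knot, and let $r,r'\in\mathbb{Q}$. Then $K(r)\cong K'(r')$ if and only if $K=K'$ and $r=r'$.
\end{corollary}

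\begin{remark}
The hypothesis that $(K,r)$ is not special cannot be dropped. Baldwin and Sivek \cite[Proposition 7.2]{BS} identified the special surgeries with $\eps r=4g\pm1$ with surgeries on twist knots. We do not attempt a full list of the coincidences between two different double twist knots.
\end{remark}

The idea is to divide $K(r)$ by the period of order two of $K$. The quotient is a lens space, and the axis becomes a $(1,1)$-knot $A$ in it. In the main case we show that $A$ has no $(1,1)$-splittings besides two evident ones, and that either of them recovers $K$ and $r$. The comparison of splittings (Proposition~\ref{PropTori}) is a variant of a theorem of Hayashi \cite{Hayashi2}. We prove the form we need by the method of Rubinstein--Scharlemann \cite{RS} and Kobayashi--Saeki \cite{KS}. The trees used to measure splittings are those of Kent--Leininger--Schleimer \cite{KLS}. Finally, a Sylow subgroup argument, of a kind familiar from work on double branched covers such as \cite{Reni}, shows that $K(r)$ determines the period up to conjugacy.

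We now fix terminology. The exterior of $K$ is $E(K)$. Let $A$ be a knot in a closed orientable 3-manifold $Y$. A \emph{$(1,1)$-torus} for $A$ is a torus $P$ that splits $Y$ into solid tori $V$ and $W$, each meeting $A$ in a boundary-parallel arc. A \emph{shadow} of such an arc is an arc of $P$ to which it is parallel.

Points of $A$ on a surface are called punctures, and are removed when we compute Euler characteristics. Isotopies of surfaces preserve $A$, and compressing and $\partial$-compressing disks miss $A$. A curve on a surface is \emph{trivial} if it bounds a disk with at most one puncture there, and \emph{essential} otherwise. A \emph{c-disk} of $V$ is a properly embedded disk with at most one puncture and with essential boundary. The next two facts follow from standard outermost arc arguments; see \cite[Section 2]{Hayashi2}.

\begin{enumerate}
\item[(T1)] There are three kinds of c-disks in $V$. The first is the meridian disk missing $A$. It is unique up to isotopy, and can be made disjoint from any given shadow. The second is a once-punctured meridian disk, or \emph{cut-disk}. It can be made disjoint from the first, and it cuts $V$ into a trivial 2-string tangle. The third is a separating disk, whose boundary is the boundary $\partial N(a)$ of a neighborhood in $P$ of a shadow $a$.
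\item[(T2)] A nonempty incompressible surface in $V$, or in a trivial 2-string tangle, is $\partial$-compressible, provided that no component is closed or is a disk with at most one puncture.
\end{enumerate}

We also rely on the following lemma, due to Hayashi and to Kobayashi and Saeki.

\begin{lemma}\label{LemWeak}
Suppose that $Y\neq S^2\times S^1$ and the exterior of $A$ is a solid torus, or that $A$ is a two-bridge knot in $S^3$. Then every $(1,1)$-torus for $A$ has c-disks on opposite sides with disjoint boundaries.
\end{lemma}

\begin{proof}
It is enough to find a c-disk on one side that misses a shadow of the arc on the other side. In the first case, by \cite{Hayashi1}, some meridian disk missing $A$ meets such a shadow at most once. If it meets the shadow, push its boundary along the shadow and over a puncture. In the second case, by \cite{KS}, the torus is a two-bridge sphere tubed along one of its four arcs. A meridian disk of the tube is the required c-disk.
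\end{proof}

\section{Two-bridge knots of genus at least two}

The four parts of this section make up the proof of Theorem~\ref{ThmRigid}. We write $r=p/q$ in lowest terms with $q>0$.

\subsection{Involutions}\label{SecInv}

Let $K$ be any two-bridge knot. A bridge sphere splits $S^3$ into balls $B_+$ and $B_-$, and a disk $D_\pm\subset B_\pm$ separates the two arcs of $K\cap B_\pm$. The bridge sphere has three involutions that permute its four punctures freely and preserve every essential curve up to isotopy. They extend to a group
\[ G=\{1,\rho,\iota_+,\iota_-\}\cong\mathbb{Z}/2\times\mathbb{Z}/2 \]
of symmetries of $(S^3,K)$. The strong inversion $\iota_\pm$ preserves each arc in $B_\pm$ and exchanges the arcs in $B_\mp$. The period $\rho$ exchanges the arcs in both balls. An involution that exchanges the arcs in $B_\pm$ has its axis in $D_\pm$, and the images of the arcs and of the axis form a trivial 2-string tangle in the quotient ball. The action of $G$ on $E(K)$ extends to $K(r)$.

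Let $C$ and $A$ be the images of $K$ and of the axis in $S^3/\rho=S^3$. They form a two-bridge link. The meridian of $K$ covers that of $C$ once, and the longitude covers that of $C$ twice. So $Y=K(r)/\rho$ is obtained by surgery on the unknot $C$ with slope
\[ s=r/2. \]
Let $v\geq1$ be the denominator of $s$, and let $N\subset Y$ be the surgery solid torus. If $p$ is odd, then $v=2q$, the order of $H_1(Y)$ is $|p|$, and the branch set is $A$. If $p$ is even, then the branch set is the union of $A$ and the core of $N$.

The image of the bridge sphere meets $E(C)$ in a twice-punctured annulus $F$. Let $m$ be a boundary curve of $F$; it is a meridian of $C$. The annulus $F$ cuts $E(C)$ into solid tori $V_0$ and $W$. Each has $m$ as a longitude, and contains an arc of $A$ with a shadow in $F$, namely the image of $\partial D_\pm$. Therefore
\[ P=\partial W \quad\text{and}\quad P^*=\partial V_0 \]
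are $(1,1)$-tori for $A\subset Y$. We call them the \emph{standard tori}. They are exchanged by renaming $B_+$ and $B_-$, so what we prove about $P$ holds for $P^*$ as well. The sides of $P$ are $W$ and $V=V_0\cup N$. If we ignore $A$, then $P$ is parallel to $\partial N$, and the meridians of $W$ and $V$ have the slopes $0$ and $s$ of $C$.

\subsection{Flat geometry}

For the moment let $P$ be any $(1,1)$-torus, with punctures $z_0$ and $z_1$. Identify $P$ with $\mathbb{R}^2/\mathbb{Z}^2$ so that $z_0=0$. Let $X$ be the metric completion of the universal cover of $P-z_0$, and call the added points \emph{vertices}. The space $X$ is a simply connected square complex whose vertex links are lines, so it is CAT(0).

Let $\gamma$ be a slope on $P$, and consider the preimage in $X$ of the closed geodesic of slope $\gamma$ through $z_0$. Its components are convex trees, the \emph{$\gamma$-trees}. The angle between two edges at a vertex is a multiple of $\pi$. The complementary regions are flat strips, the \emph{$\gamma$-strips}.

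Collapse each $\gamma$-tree, and each line of slope $\gamma$ in a $\gamma$-strip, to a point. This maps $X$ onto a simplicial tree, whose edges we give length one. Let $d_\gamma$ be the induced pseudometric on $X$. The fibers of the map are convex, so geodesics are mapped monotonically. In particular, a tree of another slope $\gamma'$ is embedded, and each of its edges becomes a path of length $\Delta(\gamma,\gamma')$, the intersection number of the two slopes.

Fix a lift $\tilde z_1$ of $z_1$. An arc $a\subset P$ joining the punctures lifts to a path from $\tilde z_1$ to a vertex $o(a)$. Now let $c\subset P-A$ be a nonseparating curve of slope $\gamma$. The vertices that are not separated from $\tilde z_1$ by the preimage of $c$ are the vertices of one $\gamma$-tree, which we denote by $\T(c)$. We have the following.

\begin{enumerate}
\item[(F1)] $d_\gamma(o(a),\T(c))\leq|a\cap c|$.
\item[(F2)] If $c$ and $c'$ are disjoint, then $d_\gamma(\T(c),\T(c'))\leq1$.
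\item[(F3)] The maps $a\mapsto o(a)$ and $c\mapsto\T(c)$ are bijections from isotopy classes to vertices and to trees. Moreover, $o(a)\in\T(c)$ if and only if $a$ and $c$ can be made disjoint.
\end{enumerate}

The first two are immediate. The third follows from the Birman exact sequence, as in \cite{KLS}. Indeed, pushing $z_1$ around loops in $P-z_0$ acts transitively on the arcs and on the curves of a given slope, and the stabilizers are those of the corresponding vertices and trees.

Let $\alpha$ and $\beta$ be the boundaries of the meridian disks of $V$ and $W$ that miss $A$. We use the same letter for a curve and for its slope. Define
\[ h(o)=d_\alpha(o,\T(\alpha))+d_\beta(o,\T(\beta)), \qquad d(P)=\min\{h(o)\mid o\text{ is a vertex}\}. \]
The elliptic involution exchanging $z_0$ and $z_1$ preserves every essential curve up to isotopy, so $d(P)$ depends only on the isotopy class of $P$.

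Suppose that $Y\neq S^2\times S^1$ and that two c-disks on opposite sides have disjoint boundaries. One of the boundaries is then separating, say $\partial N(a)$, and $h(o(a))\leq1$ by (T1), (F1) and (F2). In particular,
\begin{equation}\label{eqWeak}
d(P)\leq1 \ \text{ for every $(1,1)$-torus of a knot as in Lemma~\ref{LemWeak}.}
\end{equation}

A \emph{satellite curve} of $P$ is a curve in $P-A$ that misses a shadow of each of the two arcs and is a longitude of $V$ or $W$. For example, $m$ is a satellite curve of both standard tori.

\begin{proposition}\label{PropFlat}
Let $K$ be a two-bridge knot of genus $g\geq2$ that is not a torus knot, and suppose that $(K,r)$ is not special. Let $P$ be a standard torus. Then $d(P)\geq2$. If $p$ is odd, then $d(P)\geq3$, and $m$ is the only satellite curve of $P$ up to isotopy.
\end{proposition}

Take the meridian and the longitude of $C$ as an oriented basis, so that $m=(1,0)$ and $\beta=(0,1)$. For a slope $\gamma=(x,y)\neq m$ put $\sigma(\gamma)=x/y$. Thus $\sigma(\beta)=0$ and $\sigma(\alpha)=s$. Put $\T=\T(m)$, and write $|xy|$ for the distance between two points of an $m$-tree.

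By a \emph{line} we mean a boundary component of an $m$-strip. Two consecutive edges of a line determine its strip, so two distinct lines share at most one edge. The proof of the proposition rests on the next lemma.

\begin{lemma}\label{LemSlide}
Let $o$ be a vertex that is separated from $\T$ by $m$-strips $S_1,\dots,S_k$, in this order, where $k\geq1$. Orient the line $\lambda=\partial S_k\cap\T$ so that $S_k$ is on its right. Let $\gamma,\gamma'\neq m$ be slopes, and put $\kappa=\sigma(\gamma')-\sigma(\gamma)$. Let $y$ and $y'$ be the points of $\T$ that minimize $d_\gamma(o,\cdot)$ and $d_{\gamma'}(o,\cdot)$, and let $e$ be the sum of the two minima. Then $y,y'\in\lambda$, and the following hold.
\begin{enumerate}
\item[(a)] If $k=1$, then the signed distance $y'-y$ equals $\kappa$.
\item[(b)] If $k\geq2$, then $|yy'|\leq2+e$.
\item[(c)] If $e=0$, then $|yy'|=k|\kappa|$ and $(k-1)|\kappa|\leq1$.
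\end{enumerate}
\end{lemma}

\begin{proof}
An $m$-tree or a line $Z$ embeds in the tree that defines $d_\gamma$. So it contains a unique minimizer $y_Z$, and
\begin{equation}\label{eqMin}
d_\gamma(o,x)=d_\gamma(o,y_Z)+\Delta(\gamma,m)\,|xy_Z| \qquad (x\in Z).
\end{equation}
Let $\lambda_i^-$ and $\lambda_i^+$ be the lines bounding $S_i$, with $\lambda_i^-$ nearer to $o$. Orient $\lambda_i^+$ with $S_i$ on its right, and orient $\lambda_i^-$ parallel to it. Let $\delta_i^\pm$ be the signed distance on $\lambda_i^\pm$ from the minimizer for $\gamma$ to the minimizer for $\gamma'$.

Since $o$ and $\lambda_1^-$ lie in one $m$-tree, $\delta_1^-=0$. The function $d_\gamma(o,\cdot)$ is constant on each segment of slope $\gamma$ across $S_i$, and likewise for $\gamma'$. Hence $\delta_i^+=\delta_i^-+\kappa$, and the minima on $\lambda_i^-$ and $\lambda_i^+$ agree. Geodesics from $o$ enter the $m$-tree containing $\lambda_i^+$ through $\lambda_i^+$, so the minimizers on this tree lie on $\lambda_i^+$. This proves the first assertion and (a).

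By \eqref{eqMin}, the minimizers on $\lambda_{i+1}^-$ are the nearest point projections of those on $\lambda_i^+$. These two lines share at most one edge. If they share one, their orientations agree on it, because the two strips lie on opposite sides of it. Hence $\delta_{i+1}^-$ lies between $0$ and $\delta_i^+$, and $|\delta_{i+1}^-|\leq1$. Moreover, in passing from $\lambda_i^+$ to $\lambda_{i+1}^-$ the sum of the two minima grows by at least $|\delta_i^+|-|\delta_{i+1}^-|$.

It follows that $|\kappa|\leq|\delta_i^+|\leq|\kappa|+1$ for all $i$. If $k\geq2$, then $e\geq|\kappa|-1$, which gives (b). If $e=0$, then $\delta_{i+1}^-=\delta_i^+$ for all $i<k$, which gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropFlat}]
We begin by locating $K$ in $\T$. Let $c_0$ and $c_\ell$ be the vertices given by the shadows in $F$ of the arcs in $W$ and $V$. Thus $\T\cap\T(\beta)=\{c_0\}$ and $\T\cap\T(\alpha)=\{c_\ell\}$. Let $c_0,c_1,\dots,c_\ell$ be the path joining them in $\T$. Its signed angle at $c_i$ is $n_i\pi$ for a nonzero integer $n_i$. We choose the sign so that $n_i=1$ when the path follows a line with the strip on its right; then $n_i=-1$ when it follows a line with the strip on its left.

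By (F3), the vertex $c_i$ corresponds to an arc $a_i\subset F$. Adjacent vertices correspond to arcs with disjoint interiors whose union is a core of $F$. Turning an edge about $c_i$ through the angle $\pi$ corresponds to the half twist about $a_i$. Both statements are evident when $a_i$ is a short segment, and follow in general by point pushing.

In the bridge sphere of $K$, the arc $a_i$ lifts to a curve $\gamma_i$, and the half twist lifts to the Dehn twist about $\gamma_i$. So consecutive slopes are Farey neighbors, and as vectors with suitable signs they satisfy $\gamma_{i+1}=2n_i\gamma_i-\gamma_{i-1}$. Since $\gamma_0$ and $\gamma_\ell$ are the curves $\partial D_\pm$, we get
\[ \ell=2g+1\geq5 \quad\text{and}\quad K=K[n_1,\dots,n_{2g}], \]
up to a mirror convention that is the same for all knots.

To check the convention, take all $n_i=1$ and $s=\ell$. Then a vertex on the far side of the strip lies in both $\T(\alpha)$ and $\T(\beta)$, so $A$ is trivial in $Y$ by (F3). Thus $+\ell$ is the reducing slope on the component $C$ of the torus link $C\cup A$, and the torus knot is positive.

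We return to the given knot. As it is not a torus knot,
\begin{equation}\label{eqLine}
\text{no line contains both $c_0$ and $c_\ell$.}
\end{equation}

\medskip\noindent
\emph{The bounds on $d(P)$.}
Let $o$ be a vertex with $h(o)\leq2$. Since $h\geq\ell$ on $\T$, we have $o\notin\T$. Apply Lemma~\ref{LemSlide} with $\gamma=\beta$ and $\gamma'=\alpha$. By \eqref{eqMin},
\[ h(o)=e+|c_0y|+v\,|y'c_\ell|\geq e+\ell-|yy'|. \]
If $k\geq2$, this is at least $\ell-2\geq3$. So $k=1$ and $y'-y=s$. The point $y$ is a vertex, because $\Delta(\beta,m)=1$.

Suppose that $v=1$ and $h(o)\leq1$. By \eqref{eqLine}, the pair $(y,y')$ is $(c_1,c_\ell)$ or $(c_0,c_{\ell-1})$. Let $\eps$ be the sign of $s$. Then $s=2g\eps$, and $n_i=\eps$ at the $2g-1$ vertices between $y$ and $y'$. So $(K,r)$ is special, a contradiction.

Suppose that $v\geq2$, so that $y'$ is not a vertex and $v|y'c_\ell|\geq1$. If $c_\ell\notin\lambda$, then $v|y'c_\ell|>2$. Hence $c_\ell\in\lambda$ and $c_0\notin\lambda$. This forces $h(o)=2$, $y=c_1$ and $|y'c_\ell|=1/v$. Thus $n_2=\dots=n_{2g}=\eps$ and $s=\eps(2g\pm1/v)$. If $p$ is odd, then $v=2q$ and $(K,r)$ is special. This proves both bounds.

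\medskip\noindent
\emph{Satellite curves.}
Let $p$ be odd, and let $m'$ be a satellite curve not isotopic to $m$. The tree $\T'=\T(m')$ differs from $\T$, and contains vertices $a'\in\T(\alpha)$ and $b'\in\T(\beta)$. Either $a'=c_\ell$, or $a'\notin\T$ and $c_\ell$ lies on the line $\lambda_a$ that Lemma~\ref{LemSlide} assigns to $a'$. Likewise, either $b'=c_0$, or $c_0$ lies on the line $\lambda_b$ assigned to $b'$.

If $\T'$ missed $\T$, we would have $\lambda_a=\lambda_b$, contrary to \eqref{eqLine}. So $m'$ and $m$ have different slopes, and $\T'\cap\T$ is a single point $x$.

If $a'=c_\ell$, then $x=c_\ell$. Otherwise apply Lemma~\ref{LemSlide} to $a'$ and the slopes $\alpha$ and $m'$. Here $e=0$, and the minimizers are $c_\ell$ and $x$. Each edge of $\T(\alpha)$ crosses $v$ $m$-strips, so $k$ is a multiple of $v\geq2$. By (b), $|xc_\ell|\leq2$.

In either case $|c_0x|\geq3$, so $b'\notin\T$. Apply the lemma to $b'$ and the slopes $\beta$ and $m'$. By (b), only one strip separates $b'$ from $\T$, and by (a) we have $x-c_0=\sigma(m')$ along $\lambda_b$. Hence $\Delta(m',\beta)\geq|\sigma(m')|\geq3$. So $m'$ is a longitude of $V$, that is,
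\[ |s-\sigma(m')|=1/(vv'), \quad\text{where } v'=\Delta(m',m). \]

If $a'\neq c_\ell$, then (c) for $a'$ gives $k\leq vv'+1$. As $v$ divides $k$ and $v\geq2$, we get $k\leq vv'$. So in either case $|xc_\ell|\leq1$. Since $x\in\lambda_b$ and $c_\ell\notin\lambda_b$, it follows that $x=c_{\ell-1}$. Therefore $n_1=\dots=n_{2g-1}=\eps$ and $\sigma(m')=2g\eps$ for some sign $\eps$. Then $v'=1$ and $r=\eps(4g\pm1/q)$, so $(K,r)$ is special, a contradiction.
\end{proof}

\subsection{$(1,1)$-splittings}

An incompressible annulus with essential boundary in $V-A$ or $W-A$ may cut off a solid torus that misses $A$ and around which the annulus winds at least twice. We call this a \emph{winding solid torus}, \emph{attached along} a boundary curve of the annulus.

\begin{proposition}\label{PropTori}
Suppose that $H_1(Y)$ has odd order, and that the orbifold $(Y,A)$ with cone angle $\pi$ along $A$ is hyperbolic. Let $P$ be a $(1,1)$-torus for $A$ with $d(P)\geq3$. Then every $(1,1)$-torus $Q$ for $A$ is isotopic either to $P$, or to the result of pushing $P$ across a winding solid torus attached along a satellite curve.
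\end{proposition}

The hypotheses have the following consequences. Every closed surface in $Y$ separates and has an even number of punctures. A sphere with at most two punctures bounds a \emph{trivial ball}, that is, a ball that misses $A$ or meets it in one unknotted arc. The double branched cover has noncyclic fundamental group. Finally, $Y-A$ is doubly covered by the complement of a closed geodesic, so it is irreducible, atoroidal and not Seifert fibered \cite{Sakai}.

\begin{lemma}\label{LemAnnulus}
Under the hypotheses on $(Y,A)$, the following hold for any $(1,1)$-torus $P=\partial V$.
\begin{enumerate}
\item Let $B\subset V-A$ be an incompressible annulus with essential boundary. Then $\partial B$ bounds an annulus in $P-A$, and the two annuli bound a solid torus $N_B\subset V-A$. It is either a product between them or a winding solid torus.
\item If $N_B$ is winding, then the closure $V^\flat$ of $V-N_B$ is a solid torus on which $B$ is longitudinal, and the arc $A\cap V$ has a shadow in $\partial V^\flat-B$. Up to isotopy, $N_B$ is determined by $V$ and $\partial B$.
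\item Winding solid tori on opposite sides of $P$ are never attached along parallel curves of $P-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T2), $B$ is obtained from an unpunctured disk $D$ by adding a band along $P$. If $\partial D$ is trivial, then $B$ is parallel into $P-A$. If $D$ is a meridian disk, then a component of $\partial B$ is trivial or parallel to $\partial D$, which is impossible.

Otherwise $D$ cuts $V$ into a ball containing the arc and a solid torus $U$. The band lies on $\partial U$, since $\partial B$ is essential. So $B$ is parallel in $U$ to an annulus of $\partial U$ containing $D$, and $N_B$ is the rest of $U$. Any other incompressible annulus with the same boundary can be made disjoint from $D$. It then lies in $U$, and is parallel to one of the two annuli of $\partial U-\partial B$. This proves (1) and (2).

If (3) failed, the two solid tori could be glued along an annulus of $P$ to form a Seifert fibered space $Z$ over the disk with two exceptional fibers. By (2), the pair $(Y-Z,A)$ is obtained from a two-bridge link by removing a neighborhood of one component. This link is not split, since $A$ is nontrivial. So $\partial Z$ is incompressible in $Y-A$, and $Y-A$ is toroidal or Seifert fibered, a contradiction.
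\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropTori}]
Let $V'$ and $W'$ be the sides of $Q$. When $P$ and $Q$ are transverse, cut $P$ along those curves of $P\cap Q$ that are essential in $P$. Outside the disks bounded by the trivial curves, each piece lies on one side of $Q$. Let $\omega\in\{0,1,2\}$ be minus the total Euler characteristic of the pieces on the side $V'$.

\medskip\noindent
\emph{Step 1. We may assume that}
\begin{enumerate}
\item[(i)] \emph{no curve of $P\cap Q$ bounds a c-disk of $V$ or $W$, and}
\item[(ii)] $\omega=1$.
\end{enumerate}

Take sweepouts $P_x$ and $Q_y$, for $0<x,y<1$, by parallel copies of $P$ and $Q$. They run from spines of $V$ and $V'$ to spines of $W$ and $W'$, where a spine is a core joined to $A$ by an arc. Put them in general position as in \cite{RS, KS}. The pairs $(x,y)$ for which $P_x$ and $Q_y$ are tangent or meet on $A$ form a finite graph in the square. Along an edge there is one singular point of $P_x\cap Q_y$: a center, a saddle or a puncture. Apart from birth-death points, a vertex is a crossing of two edges.

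The number $\omega$ is constant on each complementary region. It is $0$ along the bottom of the square and $2$ along the top. When we cross an edge, the curves sweep out a subsurface of $P$ that consists of annuli and one disk, pair of pants or once-punctured annulus. So $\omega$ changes by at most one.

Follow the frontier of the union of the regions with $\omega=0$. We obtain a chain of regions with $\omega=1$ from the left side of the square to the right side, in which consecutive regions share an edge or a vertex. In each of them some curve is essential in $P$. Near the left side, $Q$ meets $V$ in disks with at most one puncture, so the first region has a curve that bounds a c-disk of $V$. Likewise the last region has one that bounds a c-disk of $W$.

Suppose that (i) fails in every region of the chain. Then there are curves $c_V$ and $c_W$, bounding c-disks of $V$ and $W$, in one region or in two consecutive regions. They can be made disjoint on $P$ unless the two regions are opposite at a crossing.

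At a crossing, both curves arise by resolving the two singular points of the graph $P_x\cap Q_y$. They can be made to meet only along the edges that join the two singular points, at most once on each. There are at most four such edges, and a closed curve runs over an even number of them. So either $|c_V\cap c_W|\leq2$, or both points are saddles and both curves run over all four edges. In the latter case $|c_V\cap c_W|=4$, and each curve is an entire resolution of this component of the graph. The other two resolutions then have two circles each, and they bound a neighborhood of the component. So $c_V\cup c_W$ lies in a four-holed sphere, and misses some nonseparating curve $c$.

If neither curve separates, they meet in an odd number of points because $|H_1(Y)|$ is odd. So they meet once, and some arc $a$ joining the punctures misses both. Then $h(o(a))\leq2$.

If exactly one separates, say $c_V=\partial N(a)$, then either $a$ can be made to meet $c_W$ at most once, or $c$ misses both $a$ and $c_W$. Again $h(o(a))\leq2$, by (F1) and (F2).

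If $c_V=\partial N(a)$ and $c_W=\partial N(b)$, then $a$ can be made to meet $c_W$ at most twice. So the shadows $a$ and $b$ can be given disjoint interiors, and $A$ is isotopic into $P$. Then $Y-A$ is reducible or Seifert fibered.

All three cases are impossible, so some region satisfies (i) and (ii).

\medskip\noindent
\emph{Step 2. Trivial curves.}
Surger $Q$ along innermost disks of $P$ bounded by trivial curves, until only the essential curves remain. By (i), the resulting spheres with at most two punctures miss $P$, and we discard them. What remains is one surface $Q^\circ$. It is a twice-punctured torus, an unpunctured torus, or a four-punctured sphere.

By (ii), $P$ has one piece with $\chi=-1$ on each side of $Q^\circ$. The part of $V$ on one side of $Q^\circ$ has a boundary of even Euler characteristic, so $\chi(Q^\circ\cap V)$ is odd. The same holds for $W$. By (i), every piece of $Q^\circ$ has $\chi\leq0$, and those with $\chi=0$ are unpunctured annuli. Hence $Q^\circ$ is not an unpunctured torus, and it too has one piece with $\chi=-1$ on each side of $P$. We call these four pieces \emph{big}. All other pieces are annuli.

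Neither $Q$ nor the sphere obtained from it by surgery along a cut-disk lies in a trivial ball. Indeed, in the double branched cover, the preimage of either surface carries one of two generators of the fundamental group, which is not cyclic. So each surgery along a curve that is trivial in such a surface amounts to an isotopy.

Thus, if $Q^\circ$ is a torus, it is isotopic to $Q$. If $Q^\circ$ is a sphere, it bounds a trivial 2-string tangle $B'$, and we recover $Q$ up to isotopy by tubing $Q^\circ$ along an arc of $A$ outside $B'$.

\medskip\noindent
\emph{Step 3. Annuli.}
Isotope $Q^\circ$ to minimize the number of curves of $P\cap Q^\circ$, subject to (i), (ii), and the condition that all of them be essential in $P$. Every piece of either surface is incompressible in the complement of the other surface. For otherwise, as the piece has $\chi\geq-1$, one of its boundary curves would bound a disk in $V-A$ or $W-A$.

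An innermost annular piece that is parallel into the other surface could be removed by an isotopy preserving (i) and (ii). So every annular piece of $Q^\circ$ cuts off a winding solid torus. By Lemma~\ref{LemAnnulus}(3), no two of them are adjacent. A chain of annuli joining the two big pieces has even length, since these lie on opposite sides of $P$, and so it is empty. If $Q^\circ$ is a torus, the same statements hold for the pieces of $P$.

A \emph{product disk} is a disk in $Y-A$, with interior disjoint from $P\cup Q^\circ$, whose boundary consists of an essential arc in a piece of $P$ and an essential arc in a piece of $Q^\circ$. By incompressibility, each $\partial$-compressing disk given by (T2) is a product disk.

Suppose for the moment that there is just one curve. It cuts $P$ into a twice-punctured disk $P_1$ and a one-holed torus $P_2$. Let $Q_1\subset V$ be a piece of $Q^\circ$ that is a twice-punctured disk. A $\partial$-compression turns it into two once-punctured disks, and we obtain the following.
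\begin{enumerate}
\item[($*$)] If a product disk joins $Q_1$ to $P_1$, then these pieces are parallel. If a product disk joins $Q_1$ to $P_2$, then the region between them is a regular neighborhood of $P_2\cup D$, for a cut-disk $D$ with $\partial D\subset P_2$. The rest of $V$ is then a trivial 2-string tangle.
\end{enumerate}

\medskip\noindent
\emph{Step 4. The case that $Q^\circ$ is a sphere.}
By Step 3 there is just one curve, and it cuts $Q^\circ$ into twice-punctured disks $Q_1\subset V$ and $Q_2\subset W$. If $P_1\subset B'$, then the arcs of $A$ outside $B'$ miss $P$. Tubing gives a position of $Q$ that satisfies (i) and (ii) and has one curve, and we go to Step 5.

Suppose that $P_2\subset B'$. By (T2) in $B'$, a product disk joins $P_2$ to $Q_1$, say. By (T2) in $W$, another one joins $Q_2$ to $P_1$ or to $P_2$. In the first case both sides of $Q^\circ$ are trivial tangles by ($*$), so the double branched cover has cyclic fundamental group. In the second case the arc $a\subset P_1$ joining the punctures misses a cut-disk on each side, so $h(o(a))\leq2$. Both are impossible.

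\medskip\noindent
\emph{Step 5. The case that $Q^\circ=Q$.}
By Step 3, each of $P$ and $Q$ is cut up in one of the following ways:
\begin{enumerate}
\item[(I)] by one curve, into a twice-punctured disk and a one-holed torus;
\item[(II)] by two curves, into two once-punctured annuli;
\item[(III)] by three curves, into a twice-punctured disk, a pair of pants and an annulus.
\end{enumerate}
The number of curves shows that $P$ and $Q$ are of the same type. In type (III) the annulus of $Q$ has parallel boundary curves in $P$. So the two annuli have the same boundary, and bound a winding solid torus.

Denote the big pieces by $P_1\subset V'$, $P_2\subset W'$, $Q_1\subset V$ and $Q_2\subset W$. In types (I) and (III), name the sides so that $P_1$ and $Q_1$ are the disks.

No product disk meets an annulus in type (III). One that joins the two annuli would make them parallel. One that joins an annulus to a pair of pants would show that the separating curve bounds a disk in $V-A$ or $W-A$.

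Therefore, by (T2), each of the four big pieces is joined by a product disk to a big piece of the other surface. So there are product disks either for both pairs $(P_1,Q_1)$ and $(P_2,Q_2)$, or for both pairs $(P_2,Q_1)$ and $(P_1,Q_2)$. In type (II), we may name the sides so that the first alternative holds.

\medskip\noindent
Case 1. There are product disks for $(P_2,Q_1)$ and $(P_1,Q_2)$, in type (I) or (III).

In type (III), the $\partial$-compression of $Q_1$ gives cut-disks whose boundaries are parallel to the nonseparating curves of $P\cap Q$. This contradicts (i).

In type (I), let $D\subset V$ be the cut-disk given by ($*$). The $\partial$-compression of $Q_2$ gives an annulus whose boundary curves encircle the two punctures. So the region between $P_1$ and $Q_2$ is a regular neighborhood of $P_1\cup(A\cap W)$. Consequently $W'$ is homeomorphic to the exterior of $A\cap W$ in $W$, with a 2-handle attached along $\partial D$.

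This manifold is the exterior of the knot obtained from $A$ by replacing $A\cap V$ with a boundary-parallel arc that misses $D$. The new knot has $P$ as a $(1,1)$-torus, with $\partial D$ in the place of $\alpha$. Since $W'$ is a solid torus, \eqref{eqWeak} gives a vertex $o$ with
\[ d_\alpha(o,\T(\partial D))+d_\beta(o,\T(\beta))\leq1. \]
By (F2), $h(o)\leq2$, a contradiction.

\medskip\noindent
Case 2. There are product disks for $(P_1,Q_1)$ and $(P_2,Q_2)$.

For each $i$, use the product disk to $\partial$-compress $Q_i$ and to cut $P_i$. We get two surfaces with the same boundary, each made of annuli and once-punctured disks.

We claim that their components have the same boundaries in pairs. This needs checking only when there are two components and at least one is an annulus. In type (II), a mismatch would give a cut-disk with boundary parallel to a curve of $P\cap Q$, contrary to (i). In type (III), by Lemma~\ref{LemAnnulus}(1), it would give two disjoint separating annuli in $W$ whose boundary curves alternate on $P$, which is absurd.

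Each pair of components bounds a trivial ball, a product solid torus or a winding solid torus. Now undo the $\partial$-compressions. We find that $Q$ is isotopic to the result of pushing $P$ across winding solid tori attached along disjoint annuli. By Lemma~\ref{LemAnnulus}(2), there is at most one on each side of $P$. If there is none, then $Q$ is isotopic to $P$.

Suppose that there is exactly one, say $N_V\subset V$, attached along $c$. The curve $c$ misses a shadow of $A\cap V$. As $d(P)\geq3$, it bounds no disk in $W-A$. So $N_V$ is also a winding solid torus in the side $W\cup N_V$ of $Q$. By Lemma~\ref{LemAnnulus}(2) for that side, $c$ is a longitude of $W$ and misses a shadow of $A\cap W$. Thus $c$ is a satellite curve, as required.

Finally, suppose that there are two, $N_V\subset V$ and $N_W\subset W$, attached along $c$ and $c'$. By Lemma~\ref{LemAnnulus}(3), these curves cut $P$ into two once-punctured annuli. Let $V^\flat$ and $W^\flat$ be the closures of $V-N_V$ and $W-N_W$. Apply Lemma~\ref{LemAnnulus}(2) to $V$ and to the side $V^\flat\cup N_W$ of $Q$. It shows that each of $c$ and $c'$ is a longitude of $V^\flat$ that misses a shadow. So the meridian disk of $V^\flat$ missing $A$ can be chosen to meet each of them once.

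Cutting along this disk, we see that $V^\flat$ is the product of a once-punctured annulus and an interval, with $c$ and $c'$ as the cores of the vertical boundary. The same holds for $W^\flat$. Then the exterior of $A$ is the union of $N_V$, $N_W$ and a bundle over the circle whose fiber is a pair of pants. So it is Seifert fibered or reducible, a contradiction.
\end{proof}

\subsection{Isometry groups}

From now on $(K,r)$ satisfies the hypotheses of Theorem~\ref{ThmRigid}, and $M=K(r)$. Since $M$ is hyperbolic, $K$ is not a torus knot, and hence is hyperbolic. By the orbifold theorem \cite{BLP}, a nonfree, orientation-preserving, smooth action of a finite group on $M$ or on $S^3-K$ preserves a complete hyperbolic metric.

If $p$ is odd, Propositions~\ref{PropFlat} and \ref{PropTori} therefore apply. The only winding solid torus attached along $m$ is $N$, and pushing $P$ across it gives $P^*$. Hence
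\begin{equation}\label{eqTwo}
\text{for odd $p$, every $(1,1)$-torus for $A$ is isotopic to $P$ or $P^*$.}
\end{equation}
Let $K'$ be any two-bridge knot. We mark the objects that Section~\ref{SecInv} associates to $K'(r')$ with primes.

\begin{proposition}\label{PropEquiv}
A diffeomorphism $f\colon K'(r')\to M$ with $f\rho'=\rho f$ is isotopic to one that carries $E(K')$ onto $E(K)$.
\end{proposition}

\begin{proof}
The numerators of $r$ and $r'$ agree up to sign, and $f$ induces a map $\bar f\colon Y'\to Y$ that matches the branch sets.

Let $p$ be odd. By \eqref{eqTwo}, after an isotopy of pairs, $\bar f$ sends $P'$ to a standard torus. By Proposition~\ref{PropFlat} we may assume that it sends $m'$ to $m$. By Lemma~\ref{LemAnnulus}(2) we may further assume that it sends the winding solid torus $N'$ to $N$. These isotopies lift to $M$.

Let $p$ be even. It suffices to show that $\bar f$ does not send the core of $N'$ to $A$. If it did, the exterior of $A$ in $Y$ would be a solid torus. For $r\neq0$, this contradicts \eqref{eqWeak} and Proposition~\ref{PropFlat}.

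For $r=0$, we use Gabai's theorem \cite{Gabai}: if a nontrivial surgery on a knot of nonzero winding number in a solid torus gives a solid torus, then the knot is a closed braid. The linking number $j$ of $C$ and $A$ is odd, so $C$ is a closed braid about $A$. The exterior of $A$ in $Y$ has first homology $\mathbb{Z}\oplus\mathbb{Z}/j$, so $|j|=1$. Then $C\cup A$ is the Hopf link and $K$ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{LemConj}
No diffeomorphism $K'(r')\to M$ conjugates $\iota'_+$ or $\iota'_-$ to $\rho$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\iota=\iota'_+$ is conjugated to $\rho$. On the first homology $\mathbb{Z}/p$, the involution $\rho$ acts by $1$ and $\iota$ acts by $-1$. So $|p|$ is $1$ or $2$.

Let $|p|=2$. The boundary of $B'_+\cap E(K')$ is a genus two Heegaard surface of $K'(r')$, on which $\iota$ has six fixed points. So the branch set of $\iota$ is a link in $S^3$ in 3-bridge position. It has two components, one of which is $A$. Hence $A$ is trivial or two-bridge, contrary to \eqref{eqWeak} and Proposition~\ref{PropFlat}.

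Let $|p|=1$. Put $H_-=B'_-\cap E(K')$, and let $H_+$ be the closure of its complement in $K'(r')$. The quotient $H_-/\iota$ is a trivial 2-string tangle with one string drilled out. So it is a solid torus containing a boundary-parallel arc, which has a shadow $b$ in the image of the bridge sphere.

The disk $D'_+$ meets the axis once, and cuts $H_+$ into a copy of the surgery solid torus. The quotient of that solid torus is a trivial 2-string tangle. Since the branch set is connected, $H_+/\iota$ is a solid torus with a boundary-parallel arc, and $D'_+/\iota$ is a cut-disk. Thus $Q=\partial H_-/\iota$ is a $(1,1)$-torus for $A$.

A meridian of the drilled string is a nonseparating curve on $Q$ that misses both $b$ and the cut-disk. So $h(o(b))\leq2$ by (F1) and (F2). This contradicts \eqref{eqTwo} and Proposition~\ref{PropFlat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRigid}]
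Let $\Sigma\supset G$ be the group of orientation-preserving isometries of $S^3-K$. It acts on $(S^3,K)$ by \cite{GL}, and faithfully on $K$ by the solution of the Smith conjecture. So $\Sigma$ is a dihedral group, in which $\rho$ is the half rotation and $\iota_\pm$ are reflections. In particular, $\rho$ is central, $G$ is its own centralizer, and every subgroup isomorphic to $\mathbb{Z}/2\times\mathbb{Z}/2$ contains $\rho$.

The action of $\Sigma$ extends to $M$, and we choose the hyperbolic metric so that $\Sigma\subset\operatorname{Isom}^+(M)$. By Proposition~\ref{PropEquiv}, an element of $\operatorname{Isom}^+(M)$ that commutes with $\rho$ is isotopic to a map preserving $E(K)$, and hence to an element of $\Sigma$. Homotopic isometries are equal. So $\Sigma$ is the centralizer of $\rho$ in $\operatorname{Isom}^+(M)$.

By the orbifold theorem and Mostow rigidity, we can choose the orientation-preserving identification of $K'(r')$ with $M$ so that $G'\subset\operatorname{Isom}^+(M)$. After composing with an isometry, we may assume that $G$ and $G'$ lie in the same Sylow 2-subgroup $S$ of this finite group.

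Put $S_0=S\cap\Sigma$. The center of $S_0$ contains $\rho$ and is contained in $G$. So an element of $S$ that normalizes $S_0$ conjugates $\rho$ into $G$. By Lemma~\ref{LemConj}, applied with $(K,r)$ in the role of $(K',r')$, this element commutes with $\rho$, and so lies in $S_0$. A proper subgroup of a finite 2-group is smaller than its normalizer. Therefore $S=S_0$.

It follows that $G'\subset\Sigma$, and so $\rho\in G'$. By Lemma~\ref{LemConj}, $\rho=\rho'$. Proposition~\ref{PropEquiv} now gives an orientation-preserving homeomorphism $E(K')\to E(K)$ that takes the slope $r'$ to the slope $r$. It takes meridian to meridian by Gordon and Luecke \cite{GL}. Hence $K'=K$ and $r'=r$.
\end{proof}

\section{Chirally cosmetic surgeries}

It remains to derive Theorem~\ref{ThmCosmetic}. The surgeries in (A) are clearly homeomorphic, and those in (B) are homeomorphic by \cite[Corollary A.2]{IIS1}.

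Conversely, suppose that $K(r)$ and $K(r')$ are homeomorphic and $r\neq r'$. By \cite{IJMS}, the homeomorphism reverses orientation. If $K$ is a torus knot, then (B) holds by \cite[Corollary A.2]{IIS1}. If $K$ has genus one, then (A) or (B) holds by the classification for alternating knots of genus one in \cite[Section 6]{IIS1}.

So let $K$ be hyperbolic of genus $g\geq2$. By Brittenham and Wu \cite{BW} and geometrization, at most one rational slope on $K$ gives a nonhyperbolic manifold. Hence $K(r)$ and $K(r')$ are hyperbolic.

If $K=K[\eps,\dots,\eps,n]$, then $K$ determines $\eps$, because $g\geq2$. The special slopes of $K$ then have numerators of absolute value $4g$ and $4gj\pm1$ for $j\geq1$, and these numbers are pairwise distinct. The numerators of $r$ and $r'$ have the same absolute value, since the first homology groups agree. So at most one of $(K,r)$ and $(K,r')$ is special, and we may assume that $(K,r)$ is not.

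Let $K^*$ be the mirror image of $K$. Then $K(r)\cong K^*(-r')$, and Theorem~\ref{ThmRigid} gives $K^*=K$ and $r'=-r$. This is (A), and Theorem~\ref{ThmCosmetic} follows. \qed

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021); arXiv:2004.08699.

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

\bibitem{BW} M. Brittenham and Y.-Q. Wu, \emph{The classification of exceptional Dehn surgeries on 2-bridge knots}, Comm. Anal. Geom. \textbf{9} (2001), 97--113.

\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem{DLME} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

\bibitem{FPS} D. Futer, J. S. Purcell and S. Schleimer, \emph{Excluding cosmetic surgeries on hyperbolic 3-manifolds}, arXiv:2403.10448.

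\bibitem{Gabai} D. Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{Hayashi1} C. Hayashi, \emph{Genus one 1-bridge positions for the trivial knot and cabled knots}, Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 53--65.

\bibitem{Hayashi2} C. Hayashi, \emph{1-genus 1-bridge splittings for knots}, Osaka J. Math. \textbf{41} (2004), 371--426.

\bibitem{IIS1} K. Ichihara, T. Ito and T. Saito, \emph{Chirally cosmetic surgeries and Casson invariants}, arXiv:1707.00152.

\bibitem{IIS2} K. Ichihara, T. Ito and T. Saito, \emph{On constraints for knots to admit chirally cosmetic surgeries and their calculations}, arXiv:2112.04156.

\bibitem{IJMS} K. Ichihara, I. D. Jong, T. W. Mattman and T. Saito, \emph{Two-bridge knots admit no purely cosmetic surgeries}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1909.02340.

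\bibitem{Ito} T. Ito, \emph{A non-torus positive 2-bridge knot does not admit chirally cosmetic surgeries}, arXiv:2311.02829.

\bibitem{KLS} A. E. Kent, C. J. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. \textbf{637} (2009), 1--21.

\bibitem{KS} T. Kobayashi and O. Saeki, \emph{The Rubinstein--Scharlemann graphic of a 3-manifold as the discriminant set of a stable map}, Pacific J. Math. \textbf{195} (2000), 101--156.

\bibitem{OA} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Reni} M. Reni, \emph{On $\pi$-hyperbolic knots with the same 2-fold branched coverings}, Math. Ann. \textbf{316} (2000), 681--697.

\bibitem{Rong} Y. Rong, \emph{Some knots not determined by their complements}, in: Quantum Topology, World Scientific, 1993, 339--353.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

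\bibitem{Sakai} T. Sakai, \emph{Geodesic knots in a hyperbolic 3-manifold}, Kobe J. Math. \textbf{8} (1991), 81--87.

\end{thebibliography}

\end{document}
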